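\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\XString}{\mathscr{S}\mathrm{tring}}

\title{An elementary construction of the stringor representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

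\begin{document}
\maketitle

\begin{abstract}
Kristel, Ludewig and Waldorf represented the string 2-group on the hyperfinite
type III$_1$ factor. We give a short proof of their theorem, in which the
required unitaries arise as weak limits of elements of finite-dimensional spin
groups. One identity for the vacuum vector provides all the estimates. Twisted
duality, the Shale--Stinespring theorem, the topology of the restricted
orthogonal group, and standard forms are not used.
\end{abstract}

\tableofcontents

\section{Introduction}

For $d\geq 5$, killing the third homotopy group of $\Spin(d)$ produces the
string group. Baez, Crans, Stevenson and Schreiber \cite{BCSS} modelled it by a
strict Lie 2-group, built from paths in $\Spin(d)$ and the basic central
extension of the loop group. Stolz and Teichner \cite{ST04,ST05} related it to
automorphisms of type III$_1$ factors. Joining these two lines of work,
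Kristel, Ludewig and Waldorf \cite{KLW,KLW22} constructed a continuous
homomorphism of 2-groups
\[
  \mathscr{R}:\XString(d)\to\mathscr{U}(A),
\]
the \emph{stringor representation}. Here $A$ is the von Neumann algebra of $d$
real free fermions on a half circle, and $\mathscr{U}(A)$ is its unitary
automorphism 2-group.

The formulas for $\mathscr{R}$ are short. The work lies in showing that the
basic central extension acts continuously on Fock space, and above all that
loops supported in the half circle act by elements \emph{of $A$}. The proof in
\cite{KLW} draws on five results:
\begin{enumerate}
\item the Shale--Stinespring criterion for implementability \cite{SS},
together with the parity of implementers;
\item the Banach Lie group structure on the group of all implementers
\cite{KW};
\item the second cohomology of the restricted orthogonal group, its pullback
to the loop group \cite{PS}, and the Chern class of the implementer extension;
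\item twisted duality, which determines the commutant of $A$ \cite{BJL} (see
\cite[\S\S13--15]{Wa} for a proof by modular theory);
\item the fact that Fock space is a standard form of $A$ in the sense of
\cite{Ha}.
\end{enumerate}

In this article we obtain the same representation on the same algebra
(Theorem~\ref{thm:main}) without any of these. We approximate a small loop by
rotations of finite-dimensional spaces of functions supported in the half
circle. A rotation is a product of reflections, so it is visibly implemented
in $A$. An identity for the vacuum vector (Lemma~\ref{lem:vacuum}) shows that
a weak limit of these implementers cannot vanish. Thus the implementer of the
loop is constructed inside $A$, and no commutant has to be computed. The same
identity gives smoothness and continuity. Finally, the extension is basic
because over an explicit 2-sphere of loops it is the Hopf bundle. Beyond
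textbook facts, the proof quotes only the general construction of a Lie group
from a locally smooth cocycle.

The definitions and the formulas for $\mathscr{R}$ are those of \cite{KLW}, and
so is the closing algebraic verification. Studying Bogoliubov automorphisms
through inner ones is an old idea, see Araki \cite{Ar}. Closest to our
approximation argument are Lundberg \cite{Lu}, who extends second quantization
from trace class operators to obtain generators affiliated with the algebra of
a gauge-invariant quasi-free state, and Carey \cite{Ca}, who studies
Bogoliubov transformations that are inner in hyperfinite factors. Producing
intertwiners as weak limits is a standard device. Lemma~\ref{lem:vacuum} is a
linear substitute for the classical Gaussian formula for the transformed
vacuum \cite[Ch.~12]{PS}, and the sphere of loops is the familiar generating
sphere for $\mathrm{SU}(2)$, going back to Bott \cite{Bo}. Our contribution is
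the observation that this one identity, with an approximation that respects
both supports and the polarization, carries the whole construction.

\section{Crossed modules and unitary representations}

A \emph{crossed module} consists of a group homomorphism $t:G_1\to G_0$ and an
action $\alpha$ of $G_0$ on $G_1$ by automorphisms, subject to
\begin{equation}\label{eq:crossed}
  t(\alpha(g,h))=g\,t(h)\,g^{-1},\qquad \alpha(t(h),k)=hkh^{-1}.
\end{equation}
A \emph{strict intertwiner} to a second crossed module $t':G_1'\to G_0'$ is a
pair of homomorphisms $R_i:G_i\to G_i'$ with
\begin{equation}\label{eq:intertwiner}
  R_0(t(h))=t'(R_1(h)),\qquad R_1(\alpha(g,h))=\alpha'(R_0(g),R_1(h)).
\end{equation}

Let $A$ be a von Neumann algebra. We give its unitary group $\UU(A)$ the
ultraweak topology. We give its group $\Aut^*(A)$ of $*$-automorphisms the
$u$-topology, in which $\theta_i\to\theta$ means that
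$\|\varphi\circ\theta_i-\varphi\circ\theta\|\to0$ for each normal functional
$\varphi$. Both are topological groups. The map $\Ad:\UU(A)\to\Aut^*(A)$,
$\Ad_u(a)=uau^*$, and the evaluation action form a crossed module
$\mathscr{U}(A)$.

\begin{definition}[\cite{KLW}]
Let $\mathscr{G}$ be a crossed module of Lie groups. A \emph{unitary
representation} of $\mathscr{G}$ on $A$ is a strict intertwiner
$(R_0,R_1):\mathscr{G}\to\mathscr{U}(A)$ with $R_0$ and $R_1$ continuous.
\end{definition}

\section{Loop groups and the string 2-group}

Fix $d\geq5$ and write $S^1=\R/2\pi\Z$. \emph{Throughout, $I$ stands for either
$[0,\pi]$ or $S^1$.} Let $L\Spin(d)$ be the Fr\'echet Lie group of smooth
loops, and let $L_I\Spin(d)$ consist of the loops that equal $e$ outside $I$.
The pointwise exponential map is a chart at the identity of $L_I\Spin(d)$.
This group is connected because $\Spin(d)$ is simply connected. (For
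$I=[0,\pi]$, first shrink the support into the interior of $I$, and then
contract the loop smoothly relative to neighbourhoods of the end points.)

A central extension of a Lie group by $\UU(1)$ is always required to be a
smooth principal bundle. To construct one we use the following general
criterion.

\begin{lemma}[{\cite[\S4]{Ne02}, \cite[\S II]{Ne04}}]\label{lem:neeb}
Let $G$ be a connected Lie group modelled on a locally convex space, and let
$E\to G$ be a central extension of abstract groups with kernel $\UU(1)$. Let
$\sigma$ be a section with $\sigma(e)=e$ whose cocycle
$\sigma(g)\sigma(h)\sigma(gh)^{-1}\in\UU(1)$ is smooth near $(e,e)$. Then $E$
has a Lie group structure for which it is a central extension of Lie groups
and $\sigma$ is smooth near $e$.
\end{lemma}

Since $\Spin(d)$ is 2-connected with $\pi_3\cong\Z$, the Hurewicz theorem
gives $H^2(L\Spin(d),\Z)\cong\Z$. A central extension
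$\widetilde{L\Spin(d)}$ is \emph{basic} if its Chern class generates this
group.

Let $P_e\Spin(d)$ be the Lie group of smooth paths $p:[0,\pi]\to\Spin(d)$ with
$p(0)=e$ and with all derivatives zero at both ends. Running through $p$
forwards and then backwards gives a loop $\Delta p$, and
$\Delta:P_e\Spin(d)\to L\Spin(d)$ is a smooth homomorphism.

\begin{definition}[\cite{KLW}]\label{def:string}
Take a basic central extension and restrict it to $L_{[0,\pi]}\Spin(d)$. The
\emph{string 2-group} $\XString(d)$ is given by
\[
  t:\widetilde{L_{[0,\pi]}\Spin(d)}\to P_e\Spin(d),\qquad
  \alpha(p,\Phi)=\widetilde{\Delta p}\;\Phi\;\widetilde{\Delta p}^{\,-1}.
\]
Here $t(\Phi)=\gamma|_{[0,\pi]}$ if $\Phi$ lies over $\gamma$, and
$\widetilde{\Delta p}$ is an arbitrary element over $\Delta p$.
\end{definition}

The first identity in \eqref{eq:crossed} is clear. The second will be a
by-product of the construction, see Remark~\ref{rem:peiffer}.

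\section{The implementer model by approximation}\label{sec:implementers}

In this section we construct a basic central extension as a group of operators
on Fock space, keeping track of supports from the start.

Let $H=L^2([0,2\pi],\R^d)$, with the measure $ds/2\pi$, and let $H_I$ be the
subspace of functions supported in $I$. Operators on $H$ are extended
complex-linearly to $H^{\CC}$. Let $L\subseteq H^{\CC}$ be the closed span of
the functions $e^{iks}b$ with $b\in\CC^d$ and $k=\frac12,\frac32,\dots$, and
let $P$ be the orthogonal projection onto $L$. Then $L^\perp=\overline{L}$.

The Fock space $\F$ is the completed exterior algebra of $L$, with vacuum
vector $\Omega=1\in\Lambda^0L$. Define a linear map $c:H^{\CC}\to\BB(\F)$ by
$c(v)\xi=v\wedge\xi$ and $c(\bar v)=-c(v)^*$ for $v\in L$. For all
$v,w\in H^{\CC}$ we have
\[
  c(v)^*=-c(\bar v),\qquad c(v)c(w)+c(w)c(v)=-\langle\bar v,w\rangle,\qquad
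  \|c(v)\|\leq\|v\|.
\]
The vacuum is cyclic for these operators and is annihilated by
$c(\overline L)$. If $(e_j)$ is an orthonormal basis of $L$, then expanding in
wedge monomials gives
\begin{equation}\label{eq:number}
  \sum_j\|c(\bar e_j)\xi\|^2=n\|\xi\|^2\qquad\text{for $\xi$ of degree $n$.}
\end{equation}
We consider the von Neumann algebras
\[
  A_I:=c(H_I)'',\qquad A:=A_{[0,\pi]}.
\]
A unitary $U$ on $\F$ \emph{implements} an orthogonal operator $g$ on $H$ if
$Uc(v)=c(gv)U$ for all $v\in H$.

As in \cite[Ch.~6]{PS}, let $\BB_\res$ be the Banach algebra of bounded
operators $x$ on $H$ for which
\[
  \|x\|_\res:=\|x\|+\|[P,x]\|_2
\]
is finite, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A smooth function
$X:S^1\to\R^{d\times d}$ acts on $H$ by multiplication. Its $m$-th Fourier
coefficient $\hat X_m$ moves exactly $|m|$ half-integer frequencies across
zero, so
\[
  \|[P,X]\|_2^2=\sum_{m\in\Z}|m|\,\|\hat X_m\|_2^2\leq\sup_s\|X'(s)\|_2^2 .
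\]
Thus $\|X\|_\res$ is bounded by a multiple of the $C^1$-norm. In particular,
letting a loop act on $H$ through $\SO(d)$ defines a smooth multiplicative map
$\omega:L\Spin(d)\to\BB_\res$.

\begin{lemma}[Vacuum identity]\label{lem:vacuum}
There is a linear map $\BB_\res\to\BB(\F)$, $x\mapsto T_x$, with
$\|T_x\|\leq\|x\|_\res$ and the following property. If $g\in\BB_\res$ and
$V\in\BB(\F)$ satisfy $Vc(v)=c(gv)V$ for all $v\in H$, then
\begin{equation}\label{eq:vacuum}
  (1+T_{g-1})\,V\Omega=\langle\Omega,V\Omega\rangle\,\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $S\in\BB(\F)$ act by $(n+1)^{-1/2}$ in degree $n$. For $\xi\in\F$ consider
the operator
\[
  D_x\xi:\overline L\to\F,\qquad w\mapsto S\,c(xw)\,\xi .
\]
By \eqref{eq:number},
$\|D_1\xi\|_2^2=\|\xi\|^2-|\langle\Omega,\xi\rangle|^2$. In general, $D_x\xi$
is the sum of $(D_1\xi)\circ(1-P)x$ and $w\mapsto Sc([P,x]w)\xi$. These have
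Hilbert--Schmidt norm at most $\|x\|\|\xi\|$ and $\|[P,x]\|_2\|\xi\|$,
respectively. So $D_x$ maps $\F$ to the Hilbert space of Hilbert--Schmidt
operators $\overline L\to\F$, with $\|D_x\|\leq\|x\|_\res$.

Put $T_x:=D_1^*D_x$. Then $\|T_x\|\leq\|x\|_\res$, and $T_1$ is the projection
onto $\Omega^\perp$. For $w\in\overline L$ we have
$c(gw)V\Omega=Vc(w)\Omega=0$. Hence $(T_1+T_{g-1})V\Omega=T_gV\Omega=0$, which
is \eqref{eq:vacuum}.
\end{proof}

We record two consequences. Taking $g=1$ and using that $\Omega$ is cyclic, we
see that an operator commuting with all $c(v)$ is a scalar. So implementers are
unique up to $\UU(1)$. Taking norms in \eqref{eq:vacuum}, we see that every
implementer $U$ of $g$ satisfies
\begin{equation}\label{eq:overlap}
  |\langle\Omega,U\Omega\rangle|\geq1-\|g-1\|_\res .
\end{equation}

Next we approximate multiplication operators by operators of finite rank.
Convolution is suited to this, since it commutes with $P$ and hardly enlarges
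supports.

\begin{lemma}\label{lem:approx}
Let $X:S^1\to\mathfrak{so}(d)$ be smooth and supported in $I$. There are
skew-symmetric operators $Y_n$ on $H$, of finite rank and with range in $H_I$,
such that $Y_n\to X$ strongly and $\limsup\|Y_n\|_\res\leq\|X\|_\res$.
\end{lemma}

\begin{proof}
If $I=S^1$, put $X_n=X$. If $I=[0,\pi]$, rescale $X|_I$ affinely to the
interval $[\frac1n,\pi-\frac1n]$ and extend by zero to get $X_n$. Then
$X_n\to X$ in $C^1$, hence in $\BB_\res$.

Extend each $f\in H$ to $\R$ by $f(s+2\pi)=-f(s)$, and let $(K_nf)(s)$ be the
mean of $f$ over $[s-\frac1n,s+\frac1n]$. The operator $K_n$ multiplies
$e^{iks}b$ by $\frac nk\sin\frac kn$, for $k\in\Z+\frac12$. So it is a
self-adjoint Hilbert--Schmidt operator of norm at most $1$, it commutes with
$P$, and $K_n\to1$ strongly.

Therefore $Z_n:=K_nX_nK_n$ is skew-symmetric and Hilbert--Schmidt, and
$Z_n\to X$ strongly. From $[P,Z_n]=K_n[P,X_n]K_n$ we get
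$\|Z_n\|_\res\leq\|X_n\|_\res$. The range of $Z_n$ lies in $H_I$, so by
skew-symmetry $Z_n$ vanishes on $H_I^\perp$. Let $Y_n$ be the compression of
$Z_n$ to a finite-dimensional subspace of $H_I$ so large that
$\|Y_n-Z_n\|_2\leq\frac1n$. Then $\|Y_n-Z_n\|_\res\leq\frac3n$, and the claim
follows.
\end{proof}

The following statement is the core of the construction. For $I=S^1$ it takes
the place of the Shale--Stinespring theorem, and for $I=[0,\pi]$ that of
twisted duality.

\begin{proposition}\label{prop:local}
For every $\gamma\in L_I\Spin(d)$, the operator $\omega(\gamma)$ has an
implementer in $A_I$. Hence all of its implementers lie in $A_I$.
\end{proposition}

\begin{proof}
The loops with this property form a subgroup, and $L_I\Spin(d)$ is connected.
So it suffices to implement $g=e^X$, where $X$ is as in
Lemma~\ref{lem:approx} and $\|X\|_\res<\frac13$. Put $g_n=e^{Y_n}$. By the
exponential series, $g_n\to g$ strongly, and for large $n$
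\[
  \|g_n-1\|_\res\leq e^{1/3}-1<\tfrac12 .
\]

The operator $g_n$ rotates a finite-dimensional subspace of $H_I$ and fixes its
orthogonal complement. So it is a product of an even number of reflections
$r_v$ along unit vectors $v\in H_I$. By the anticommutation relations,
$\sqrt2\,c(v)$ is a unitary that implements $-r_v$. The product of these
unitaries is an implementer $U_n\in A_I$ of $g_n$.

The unit ball of $A_I$ is weakly compact, so $(U_n)$ has a weak cluster point
$V\in A_I$. By \eqref{eq:overlap}, $|\langle\Omega,V\Omega\rangle|\geq\frac12$,
so $V\neq0$. For $v\in H$ we have $c(g_nv)\to c(gv)$ in norm, and thus
$Vc(v)=c(gv)V$. Taking adjoints gives $c(v)V^*=V^*c(gv)$. It follows that
$V^*V$ and $VV^*$ commute with all $c(v)$, so both are scalars. Hence
$V/\|V\|\in A_I$ is unitary, and it implements $g$.
\end{proof}

By the case $I=S^1$ and uniqueness up to $\UU(1)$, the group
\begin{equation}\label{eq:extension}
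  \widetilde{L\Spin(d)}:=\{(\gamma,U)\in L\Spin(d)\times\UU(\F)\mid
  U\text{ implements }\omega(\gamma)\}
\end{equation}
is an abstract central extension of $L\Spin(d)$ by $\UU(1)$. Let $W$ be the
set of loops with $\|\omega(\gamma)-1\|_\res<1$, a symmetric open
neighbourhood of the identity. By \eqref{eq:overlap}, each $\gamma\in W$ has
exactly one implementer $U_\gamma$ with
$\langle\Omega,U_\gamma\Omega\rangle>0$. Note that
$U_\gamma^*=U_{\gamma^{-1}}$.

\begin{lemma}\label{lem:lie}
The group \eqref{eq:extension} is a central extension of Lie groups, with
$\gamma\mapsto(\gamma,U_\gamma)$ smooth near the identity. The homomorphism
$(\gamma,U)\mapsto U$ is strongly continuous.
\end{lemma}

\begin{proof}
By \eqref{eq:vacuum}, $U_\gamma\Omega$ is the normalization of the vector
$(1+T_{\omega(\gamma)-1})^{-1}\Omega$. So it depends smoothly on
$\gamma\in W$. For $\gamma,\delta,\gamma\delta\in W$, the scalar
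\[
  U_\gamma U_\delta U_{\gamma\delta}^{-1}
  =\frac{\langle U_{\gamma^{-1}}\Omega,U_\delta\Omega\rangle}
        {\langle\Omega,U_{\gamma\delta}\Omega\rangle}
\]
is therefore smooth in $(\gamma,\delta)$. Extend the section arbitrarily
outside $W$ and apply Lemma~\ref{lem:neeb}. Finally, the vector
\[
  U_\gamma\,c(v_1)\cdots c(v_k)\Omega
  =c(\omega(\gamma)v_1)\cdots c(\omega(\gamma)v_k)\,U_\gamma\Omega
\]
is continuous in $\gamma\in W$. As $\Omega$ is cyclic,
$\gamma\mapsto U_\gamma$ is strongly continuous. So the homomorphism
$(\gamma,U)\mapsto U$ is continuous near the identity, hence everywhere.
\end{proof}

\begin{lemma}\label{lem:basic}
The central extension \eqref{eq:extension} is basic.
\end{lemma}

\begin{proof}
Choose a complex plane $F\subseteq\CC^d$ with $F\perp\overline F$. For a line
$\ell\in\mathbb{P}(F)\cong S^2$, let $\lambda_\ell$ be the loop in $\SO(d)$
that acts by $e^{is}$ on $\ell$, by $e^{-is}$ on $\overline\ell$, and trivially
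on $(\ell\oplus\overline\ell)^\perp$. Fix a line $\ell_0$. The based loops
$\lambda_\ell\lambda_{\ell_0}^{-1}$ form a connected family containing the
constant loop. So they lift to a continuous family of based loops
$\gamma_\ell\in L\Spin(d)$.

Let $u$ be a unit vector in the line $e^{is/2}\ell\subseteq L=\Lambda^1L$.
Comparing frequencies gives
\[
  \lambda_\ell\overline L=\CC u\oplus(\overline L\cap\bar u^\perp).
\]
The operators in $c(\overline L\cap\bar u^\perp)$ have common kernel
$\CC\Omega\oplus\CC u$, and on this space $c(u)$ has kernel $\CC u$. So the
common kernel of $c(\lambda_\ell\overline L)$ is the line $e^{is/2}\ell$.

Fix a unit vector $u_0\in e^{is/2}\ell_0$. If $U$ implements
$\omega(\gamma_\ell)$, then
$c(\lambda_\ell w)Uu_0=Uc(\lambda_{\ell_0}w)u_0=0$ for all $w\in\overline L$.
Hence $Uu_0$ is a unit vector in $e^{is/2}\ell$. The map
$(\ell,U)\mapsto e^{-is/2}Uu_0\in\ell$ is continuous and $\UU(1)$-equivariant,
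so it identifies the pullback of \eqref{eq:extension} along
$\ell\mapsto\gamma_\ell$ with the Hopf bundle. The Chern class of
\eqref{eq:extension} thus pulls back to a generator of $H^2(S^2,\Z)$, and
must itself generate $H^2(L\Spin(d),\Z)\cong\Z$.
\end{proof}

\section{The stringor representation}

From now on, $\XString(d)$ is formed with the basic central extension
\eqref{eq:extension}. It remains to let paths act on $A$.

\begin{lemma}\label{lem:theta}
For $(\gamma,U)\in\widetilde{L\Spin(d)}$, conjugation by $U$ restricts to an
automorphism $\theta_\gamma$ of $A$, which depends only on
$\gamma|_{[0,\pi]}$. The map $\theta:L\Spin(d)\to\Aut^*(A)$ is a continuous
homomorphism.
\end{lemma}

\begin{proof}
The operator $\omega(\gamma)$ maps $H_{[0,\pi]}$ onto itself, so $UAU^*=A$. If
$(\gamma',U')$ is another element and $\gamma'=\gamma$ on $[0,\pi]$, then
$U^*U'$ commutes with $c(H_{[0,\pi]})$, hence with $A$. This proves the first
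claim. Clearly $\theta$ is a homomorphism, so we need continuity only at the
identity. Every normal functional has the form
$\varphi(a)=\sum_j\langle\xi_j,a\eta_j\rangle$ with
$\sum_j\|\xi_j\|\|\eta_j\|<\infty$. For $\gamma\in W$,
\[
  \|\varphi\circ\theta_\gamma-\varphi\|\leq
  \sum_j\Bigl(\|U_\gamma^*\xi_j-\xi_j\|\,\|\eta_j\|
  +\|\xi_j\|\,\|U_\gamma^*\eta_j-\eta_j\|\Bigr).
\]
This tends to zero as $\gamma\to e$, by Lemma~\ref{lem:lie} and dominated
convergence.
\end{proof}

By Lemma~\ref{lem:theta} and Proposition~\ref{prop:local} we may define
\begin{align*}
  R_0&:P_e\Spin(d)\to\Aut^*(A), & R_0(p)&:=\theta_{\Delta p},\\
  R_1&:\widetilde{L_{[0,\pi]}\Spin(d)}\to\UU(A), & R_1(\gamma,U)&:=U.
\end{align*}
We arrive at the main theorem of \cite{KLW}.

\begin{theorem}\label{thm:main}
For every $d\geq5$, the maps $R_0$ and $R_1$ form a unitary representation
$\mathscr{R}:\XString(d)\to\mathscr{U}(A)$. It sends
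$z\in\UU(1)=\ker t$ to the scalar $z\in\UU(A)$.
\end{theorem}

\begin{proof}
Both maps are homomorphisms. The map $R_0$ is continuous by
Lemma~\ref{lem:theta}. The map $R_1$ is continuous by Lemma~\ref{lem:lie},
since strong convergence of unitaries implies ultraweak convergence.

Let $\Phi=(\gamma,U)$ with $\gamma\in L_{[0,\pi]}\Spin(d)$. The loops
$\Delta t(\Phi)$ and $\gamma$ agree on $[0,\pi]$, so
\[
  R_0(t(\Phi))=\theta_\gamma=\Ad_{R_1(\Phi)} .
\]
If $p\in P_e\Spin(d)$ and $V$ implements $\omega(\Delta p)$, then
\[
  R_1(\alpha(p,\Phi))=VUV^*=R_0(p)(R_1(\Phi)).
\]
These are the two conditions \eqref{eq:intertwiner}. The last claim holds by
the definition of $R_1$.
\end{proof}

We end with three comments on the relation to \cite{KLW}.

\begin{remark}\label{rem:peiffer}
The proof did not use the second identity in \eqref{eq:crossed} for
$\XString(d)$, and in fact implies it. The elements $\alpha(t(\Phi),\Psi)$ and
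$\Phi\Psi\Phi^{-1}$ lie over the same loop. By the two displayed formulas they
have the same image under $R_1$, so they are equal. In \cite{KLW} this identity
is deduced from the disjoint commutativity theorem of \cite{LW}.
\end{remark}

\begin{remark}
The group \eqref{eq:extension} is the implementer model of \cite[\S4]{KLW},
where it carries the topology induced from $L\Spin(d)\times\UU(\F)$. By
Lemma~\ref{lem:lie}, the identity map from our model to that one is a
continuous map of principal bundles, hence a homeomorphism. The algebra $A$ and
the maps $R_0,R_1$ also coincide with those of \cite{KLW}, as rescaling the
generators $c(v)$ affects none of them. To get the other generator of
$H^2(L\Spin(d),\Z)$, exchange $L$ and $\overline L$. The line in
Lemma~\ref{lem:basic} then becomes $e^{-is/2}\overline\ell$, which reverses the
sign of the Chern class.
\end{remark}

\begin{remark}
The isomorphism type of $A$ is classical and entered none of our proofs. The
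algebra is hyperfinite, being generated by an increasing sequence of
finite-dimensional Clifford algebras. It is also a local algebra of the free
fermion net, and the local algebras of an irreducible M\"obius covariant Fermi
net on a Hilbert space of dimension greater than one are type III$_1$ factors
\cite[\S2.2]{CKL}. This identification rests on modular theory. As in
\cite[\S4]{KLW}, it is quoted here and not reproved.
\end{remark}

\end{document}
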